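\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[width=16cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
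\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Planar hydraulic fracture with fluid lag\\ and degenerate conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quasistatic model for a planar crack driven through an elastic solid by a viscous fluid is studied in two and three space dimensions. The flow obeys the Reynolds equation, whose conductivity vanishes at the crack front. The fluid cannot sustain tension and may therefore lag behind the front, which moves according to Griffith's criterion in variational form. Weak solutions are shown to exist globally in time for all data of finite energy, including the cubic law and cracks of arbitrary shape. The opening is H\"older continuous at almost every time. The proof uses a staggered incremental scheme and the observation that cavitation and crack stability together bound the half-Laplacian of the opening from one side. This bound takes the place of the entropy, which is infinite for a crack of finite extent.
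\end{abstract}

\section{Introduction}

Cracks driven by a viscous fluid occur in the stimulation of reservoirs, in the ascent of magma, and in the drainage of lakes through ice sheets, see \cite{Det16,Rub95,TR10}. The standard model couples linear elasticity, lubrication flow, and Griffith's criterion. If the fluid is required to fill the crack up to a moving front, formal asymptotics give a pressure that tends to $-\infty$ there. A real fluid cavitates instead, and a gap opens between the fluid front and the crack front. This gap is called the \emph{fluid lag}.

The resulting problem with two free boundaries has been studied by asymptotic methods \cite{GD00,Gar06} and by numerical methods \cite{LD07,HSL13,MS18,LL19,YY26}. To our knowledge, no existence theorem is known for it. The purpose of this paper is to prove one.

We identify the crack plane with $\R^d$, where $d=2$ for a three-dimensional solid and $d=1$ in plane strain. We look for an increasing family of cracks $\Gamma(t)\subset\R^d$, an opening $w$ that vanishes outside $\Gamma(t)$, a fluid volume per unit area $v$, and a pressure $p$ such that
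\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
\partial_t v-\DIV\big(m(w)\nabla p\big)&=Q &\qquad&\text{in }(0,T)\times\R^d,\label{eq:sysa}\\
(-\Delta)^{1/2}w+\sigma&=p&&\text{in }\{w>0\},\label{eq:sysb}\\
0\le v\le w,\qquad p\ge0,\qquad p\,(w-v)&=0&&\text{in }\{w>0\}.\label{eq:sysc}
\end{alignat}
\end{subequations}
Here $\sigma\ge 0$ is the confining stress, $Q\ge0$ is the injection rate, and $m$ is the hydraulic conductivity. Poiseuille flow gives the cubic law $m(w)=w^3$, and no fluid moves where $w=0$. Units are chosen such that the plane strain modulus equals $4$ and the vapor pressure equals $0$.

Condition \eqref{eq:sysc} is the Elrod--Adams cavitation law \cite{EA75}, which is used for the lag in \cite{MS18,LL19}. The lag zone is the set $\{v<w\}$. Crack growth is described in the manner of Francfort and Marigo \cite{FM98}, see also \cite{MR15}. At each time the state minimizes the sum of elastic and surface energy for the current distribution of fluid, and the evolution satisfies an energy-dissipation inequality.

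The closest earlier work concerns the model with neither lag nor toughness, that is, the equation $\partial_tw=\DIV(w^n\nabla(-\Delta)^{1/2}w)$. Imbert and Mellet \cite{IM11} constructed weak solutions on an interval for data of finite entropy. For $n=3$ this means $\int w_0^{-1}\dd x<\infty$, so that there is no crack front. They point out that compactly supported data and positive toughness are not covered. Higher dimensions and other entropies are treated in \cite{DLST24,ST26}, but for $n=3$ the opening must still be positive almost everywhere. Solutions with a front are known in self-similar form for $d=1$ and $n<4$, see \cite{SS85,IM15}. On the other hand, Almi, Dal Maso, and Toader \cite{ADT14} proved the existence of growing planar hydraulic cracks in a model without viscous flow, in which only the total fluid volume is prescribed.

Our result treats viscous flow, a moving crack front, and the lag together. It requires no symmetry, smallness, or positivity of the data. The toughness and the confining stress may be discontinuous, and either of them may vanish. The conductivity may degenerate to any finite order at $w=0$.

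The difficulty is that the energy controls $w$ only in $H^{1/2}(\R^d)$, which does not embed into the continuous functions. The dissipation controls $\nabla p$ only where $w$ is bounded away from zero, and approximate openings could pinch off on small sets even where their limit is positive. We show that this cannot happen. Inside the crack, $p\ge0$ bounds $(-\Delta)^{1/2}w$ from below. Outside, a large tension would make the crack grow. Together, these two facts give
\begin{equation}\label{eq:key}
w(x)\ \ge\ (K_z*w)(x)-C(z+\sqrt z)\qquad\text{for all }x\in\R^d,\ z>0,
\end{equation}
where $K_z$ is the Poisson kernel. Hence weak convergence of the openings implies locally uniform lower bounds on the open part of the limit crack. A second difficulty is that \eqref{eq:sysa} controls the time derivative of $v$, but not that of $w$. We obtain compactness of $w$ in time by proving that the fluid content and the crack determine the opening.

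The main result is Theorem~\ref{th:main}, and Corollary~\ref{cor:prop} shows that the cracks do propagate and obey Griffith's inequality with the exact constant. Several tools are borrowed. The flux is defined on the positivity set, as by Bernis and Friedman \cite{BF90}. Square-root bounds by energy comparison are familiar from one-phase free boundary problems \cite{AC81,CRS10}. The relaxation of the crack to a function with values in $[0,1]$ comes from the theory of delamination \cite{KMR06}, and the use of compactness in measure follows \cite{RS03}. Alternating a mechanical minimization with a regularized diffusion step, and removing time step and regularization at once, is done in \cite{vOL24} for poro-visco-elastic solids.

Section~\ref{sec:setting} contains the assumptions and the main result. In Section~\ref{sec:disc} we construct time-discrete solutions and derive a priori estimates. Section~\ref{sec:static} is devoted to \eqref{eq:key} and its consequences at a fixed time. The limit passage is carried out in Section~\ref{sec:limit}, and the corollary is proved in Section~\ref{sec:prop}.

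\section{Mathematical setting and main result}\label{sec:setting}

Let $d\in\{1,2\}$. Integrals and function spaces without a domain are taken over $\R^d$, and $\|\cdot\|_r$ is the norm of $L^r$. We write $\Lambda=(-\Delta)^{1/2}$, so that
\[
\ip{\Lambda u,\varphi}=\frac{c_d}{2}\iint\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{d+1}}\dd x\dd y,\qquad [u]^2:=\ip{\Lambda u,u}.
\]
The space $X:=H^{1/2}\cap L^1$ carries the norm $\|u\|_X=\|u\|_1+[u]$, and $X_+$ is its cone of nonnegative functions. The facts about $X$ that we need are listed in Lemma~\ref{lem:X}. For a measurable set $\Gamma\subset\R^d$, the admissible openings form the cone
\[
\calK(\Gamma):=\{u\in X_+\mid u=0\text{ a.e.\ outside }\Gamma\}.
\]
Given the toughness $G$, that is, the critical energy release rate, we define the stored energy, the total energy, and the normal load on the crack plane by
\[
\calF(w):=\frac12[w]^2+\int\sigma w\dd x,\qquad \calE(w,\Gamma):=\calF(w)+\int_\Gamma G\dd x,\qquad P(w):=\Lambda w+\sigma\in X^*.
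\]
Note that $\calF(w+u)=\calF(w)+\ip{P(w),u}+\frac12[u]^2$. The data are assumed to satisfy the following conditions.

\begin{enumerate}[label=\textbf{(A\arabic*)}]
\item\label{A1} The conductivity $m:[0,\infty)\to[0,\infty)$ is continuous, and there are $n\ge1$ and $c_m,C_m>0$ such that
\[
c_m\min\{s,1\}^n\le m(s)\le C_m(s+s^3)\qquad\text{for all }s\ge0.
\]
\item\label{A2} The functions $\sigma,G\in L^\infty$ are nonnegative, and $\sigma+G\ge c_0$ a.e.\ for some $c_0>0$.
\item\label{A3} The initial crack $\Gamma_0$ is measurable with $\int_{\Gamma_0}G\dd x<\infty$. Moreover, $w_0\in\calK(\Gamma_0)$, and $v_0$ is measurable with $0\le v_0\le w_0$.
\item\label{A4} The injection rate satisfies $Q\in L^1(0,T;X)$ and $Q(t)\in\calK(\Gamma_0)$ for a.e.\ $t$.
\end{enumerate}

Assumption~\ref{A2} makes the energy coercive.

\begin{Lemma}[Coercivity of the energy]\label{lem:coer}
If $w\in\calK(\Gamma)$ and $\calE(w,\Gamma)\le M$, then $\|w\|_X\le C(M)$.
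\end{Lemma}
\begin{proof}
We have $[w]^2\le2M$. Since $c_0\min\{w,1\}\le\sigma w+G\one_\Gamma$, also $\int\min\{w,1\}\dd x\le M/c_0$. The remainder $u=(w-1)^+$ satisfies $[u]\le[w]$ and $|\{u>0\}|\le M/c_0$. H\"older's inequality and \eqref{eq:nash} give $\|u\|_1\le(M/c_0)^{1/2}\|u\|_2\le C(M)\|u\|_1^{1/(d+1)}$, which bounds $\|u\|_1$.
\end{proof}

\begin{Ex}[Injection into an empty notch]\label{ex:notch}
Let $m(w)=w^3$, let $\sigma,G\ge0$ be constants that are not both zero, and let $\Gamma_0$ be any bounded open set. Take $v_0=w_0=0$ and a time-independent $Q\in C_c^\infty(\Gamma_0)$ with $Q\ge0$. Then \ref{A1}--\ref{A4} hold with $n=3$. An interval or a disk $\Gamma_0$ gives the classical plane-strain or penny-shaped geometry, with a well of finite radius.
\end{Ex}

\begin{Def}[Weak solution]\label{def:weak}
Let $v:[0,T]\to L^2$ be weakly continuous, let $w\in L^\infty(0,T;X)$, and let $(\Gamma(t))_{t\in[0,T]}$ be a nondecreasing family of measurable sets containing $\Gamma_0$. We call $(v,w,\Gamma)$ a weak solution of \eqref{eq:sys} if the following hold.
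\begin{enumerate}[label=(\roman*)]
\item \emph{Elasticity and cavitation.} For a.e.\ $t$, the function $w(t)\in\calK(\Gamma(t))$ is continuous and $0\le v(t)\le w(t)$. On the open set $U(t):=\{w(t)>0\}$, the distribution $P(w(t))$ is a function $p(t)\in H^1_\loc(U(t))$ with
\[
p(t)\ge0,\qquad p(t)\,(w(t)-v(t))=0\qquad\text{a.e.\ in }U(t).
\]
\item \emph{Mass balance.} The flux, defined by $q(t):=-m(w(t))\nabla p(t)$ in $U(t)$ and $q(t):=0$ elsewhere, belongs to $L^2(0,T;L^1)$. For all $t\in[0,T]$ and $\phi\in C_c^\infty$,
\begin{equation}\label{eq:mass}
\int (v(t)-v_0)\,\phi\dd x=\int_0^t\!\!\int\big(q\cdot\nabla\phi+Q\phi\big)\dd x\dd s.
\end{equation}
\item \emph{Stability.} For a.e.\ $t$,
\begin{equation}\label{eq:stab}
\calE(w(t),\Gamma(t))\le\calE(\wt w,\wt\Gamma)\qquad\text{whenever }\wt\Gamma\supset\Gamma(t),\ \wt w\in\calK(\wt\Gamma),\ \wt w\ge v(t).
\end{equation}
\item \emph{Energy-dissipation inequality.} For a.e.\ $t$,
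\begin{equation}\label{eq:edi}
\calE(w(t),\Gamma(t))+\int_0^t\!\!\int_{U(s)}m(w)|\nabla p|^2\dd x\dd s\le\calE(w_0,\Gamma_0)+\int_0^t\ip{P(w),Q}\dd s.
\end{equation}
\end{enumerate}
\end{Def}

\begin{Th}[Existence of weak solutions]\label{th:main}
Let $T>0$ and assume \ref{A1}--\ref{A4}. Then \eqref{eq:sys} has a weak solution for which every $\Gamma(t)$ is the union of $\Gamma_0$ and an open set, and
\begin{equation}\label{eq:beta}
\int_0^T\|w(t)\|_{C^{0,\beta}(\R^d)}^2\dd t<\infty,\qquad\text{where }\beta:=\min\Big\{\frac12,\frac{4-d}{n+2}\Big\}.
\end{equation}
\end{Th}

For the cubic law, $\beta=2/5$ if $d=2$, and $\beta=1/2$ if $d=1$. The latter is the regularity of the classical crack-tip profile.

\begin{Cor}[Properties of weak solutions]\label{cor:prop}
Every weak solution has the following properties for a.e.\ $t$.
\begin{enumerate}[label=(\roman*)]
\item The fluid volume is $V(t):=\int v(t)\dd x=\int v_0\dd x+\int_0^t\!\int Q\dd x\dd s$. If the open part of the crack has finite measure $A(t):=|U(t)|$, then
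\[
V(t)\le C(d)\Big(\|G\|_\infty^{1/2}A(t)^{1+\frac1{2d}}+\|\sigma\|_\infty A(t)^{1+\frac1d}\Big).
\]
\item Let $G$ be continuous at $x_0$. Suppose that $r^{-1/2}w(t,x_0+ry)\to\kappa\,(y\cdot e)_+^{1/2}$ locally uniformly in $y$ as $r\to0$, for some $\kappa>0$ and some unit vector $e$. Then $\frac\pi8\kappa^2\le G(x_0)$.
\item If $\sigma>0$ is constant and $v_0=w_0$, then the volume of the lag satisfies
\[
\int(w(t)-v(t))\dd x\le\frac1{2\sigma}\Big([w_0]+2\int_0^T[Q]\dd s\Big)^2.
\]
\end{enumerate}
\end{Cor}

\begin{Rem}
\begin{enumerate}[label=(\roman*)]
\item (Propagation) In Example~\ref{ex:notch} with $Q\ne0$, part (i) of the corollary forces the crack to outgrow the notch. For $\sigma=0$ it gives $A(t)\ge c\,t^{2d/(2d+1)}$, which is the growth rate of the toughness-dominated regime \cite{Det16}.
\item (Griffith's criterion) In our units, $\frac\pi8\kappa^2$ is the energy release rate, so part (ii) is Griffith's inequality. For a smooth evolution whose front has normal velocity $\mathsf v\ge0$, a formal computation shows that the left side of \eqref{eq:edi} minus the right side equals $\int_0^t\int_{\partial\Gamma}(G-\frac\pi8\kappa^2)\mathsf v$. Thus \eqref{eq:edi} expresses that the front advances only where equality holds. This interpretation is not used below.
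\item (Contact) By \eqref{eq:stab}, $\ip{P(w),\varphi}\ge0$ for all $\varphi\in\calK(\Gamma(t))$. Hence the crack may close again, and its closed part carries only compression. The work term in \eqref{eq:edi} equals $\int pQ\dd x$ if the crack is open on the compact support of $Q$.
\item (Initial state) We do not require $(w_0,\Gamma_0)$ to satisfy \eqref{eq:stab}. If it does not, the opening and the crack may jump at $t=0$. The initial state in Example~\ref{ex:notch} is stable.
\item (What is not proved) We claim neither uniqueness, nor equality in \eqref{eq:edi}, nor smoothness of the fronts. As usual for the Elrod--Adams law, the lag zone may be partially filled. The theorem says nothing about the model without lag, in which $p$ may be negative.
\end{enumerate}
\end{Rem}

\section{Time-discretization of a regularized problem}\label{sec:disc}

Let $\tau=T/N$, $t_k=k\tau$, and $Q^k:=\tau^{-1}\int_{t_{k-1}}^{t_k}Q\dd t\in\calK(\Gamma_0)$. We start from $(v^0,w^0,\Gamma^0):=(v_0,w_0,\Gamma_0)$. In step $k$, the conductivity is taken from the previous step and regularized:
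\[
a^k:=\min\{m(w^{k-1}),1/\tau\}+\tau,\qquad \fa^k(p,\phi):=\int\big(a^k\nabla p\cdot\nabla\phi+\tau p\phi\big)\dd x.
\]
The form $\fa^k$ is bounded and coercive on $H^1$.

In the \emph{flow step} the crack is frozen. We seek $v^k\in L^2$, $p^k\in H^1$, and $\wh w^k\in\calK(\Gamma^{k-1})$ such that
\begin{subequations}\label{eq:flow}
\begin{gather}
\int(v^k-v^{k-1})\phi\dd x+\tau\fa^k(p^k,\phi)=\tau\int Q^k\phi\dd x\qquad\text{for all }\phi\in H^1,\label{eq:flowa}\\
0\le v^k\le\wh w^k,\qquad p^k\ge0,\qquad p^k(\wh w^k-v^k)=0\qquad\text{a.e.},\label{eq:flowb}\\
\ip{P(\wh w^k)-p^k,u-\wh w^k}\ge0\qquad\text{for all }u\in\calK(\Gamma^{k-1}).\label{eq:flowc}
\end{gather}
\end{subequations}
In the \emph{crack step} the fluid is frozen, and we choose
\begin{equation}\label{eq:crack}
\begin{gathered}
w^k\in\operatorname{Arg\,Min}\big\{\calE(u,\Gamma^{k-1}\cup\{u>0\})\bigm| u\in X,\ u\ge v^k\big\},\\
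\Gamma^k:=\Gamma^{k-1}\cup\{w^k>0\}.
\end{gathered}
\end{equation}

\begin{Lemma}[Existence of time-discrete solutions]\label{lem:disc}
The problems \eqref{eq:flow} and \eqref{eq:crack} can be solved successively for $k=1,\dots,N$. The solutions satisfy $0\le v^k\le w^k$, $w^k\in\calK(\Gamma^k)$, and $\calE(w^k,\Gamma^k)<\infty$.
\end{Lemma}
\begin{proof}
Assume that these properties hold for $k-1$. We write $\fa=\fa^k$ and $a=a^k$.

\emph{Flow step.} Put $f:=v^{k-1}+\tau Q^k$, which is a nonnegative function in $L^2$. For $u\in L^2$ let
\[
\Psi(u):=\max\Big\{\int(f-u)\zeta\dd x-\frac\tau2\fa(\zeta,\zeta)\Bigm|\zeta\in H^1,\ \zeta\ge0\Big\}.
\]
The maximizer $p_u\in H^1$ is unique and depends Lipschitz continuously on $u$. The functional $\Psi$ is nonnegative and, as a supremum of continuous affine functionals, weakly lower semicontinuous. By Lemma~\ref{lem:coer}, $\calF+\Psi$ has a minimizer $\wh w$ on $\calK(\Gamma^{k-1})$. Set $p:=p_{\wh w}$.

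For $u\in\calK(\Gamma^{k-1})$ and $s\in(0,1)$ let $u_s:=\wh w+s(u-\wh w)$. Using $p_{u_s}$ as a competitor in the definition of $\Psi(\wh w)$, we get
\[
0\le\calF(u_s)+\Psi(u_s)-\calF(\wh w)-\Psi(\wh w)\le\calF(u_s)-\calF(\wh w)-s\int p_{u_s}(u-\wh w)\dd x.
\]
Dividing by $s$ and letting $s\to0$ gives \eqref{eq:flowc}.

Define $v\in H^{-1}$ by $\ip{v,\phi}:=\int f\phi\dd x-\tau\fa(p,\phi)$, which is \eqref{eq:flowa}. The optimality of $p$ means that
\begin{equation}\label{eq:vi}
\ip{\wh w-v,\zeta-p}\ge0\qquad\text{for all }\zeta\in H^1\text{ with }\zeta\ge0.
\end{equation}
Hence $v\le\wh w$ and $\ip{\wh w-v,p}=0$. The inequality $v\ge0$ is of Lewy--Stampacchia type \cite{LS70}. To prove it, let $\phi\in H^1$ be nonnegative, let $s>0$, and set $\phi_s:=\min\{p/s,\phi\}$. The choice $\zeta=p-s\phi_s$ in \eqref{eq:vi} gives $\ip{v,\phi_s}\ge0$, and therefore
\[
\int f\phi\dd x\ge\int f\phi_s\dd x\ge\tau\fa(p,\phi_s)\ge\tau\int_{\{p>s\phi\}}\big(a\nabla p\cdot\nabla\phi+\tau p\phi\big)\dd x.
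\]
Since $\nabla p=0$ a.e.\ on $\{p=0\}$, the right side tends to $\tau\fa(p,\phi)$ as $s\to0$. Thus $0\le v\le\wh w$ in the sense of distributions. In particular $v\in L^2$, and \eqref{eq:flowb} follows.

\emph{Crack step.} The function $\wh w^k$ is admissible in \eqref{eq:crack} and has finite energy. By Lemmas~\ref{lem:coer} and \ref{lem:X}, a minimizing sequence has a subsequence that converges weakly in $H^{1/2}$ and a.e. The limit is admissible. The seminorm is weakly lower semicontinuous, and Fatou's lemma applies to the other two terms of the energy, so the limit is a minimizer.
\end{proof}

Comparing $w^k$ with $w^k+\varphi$ in \eqref{eq:crack}, we obtain for $k\ge1$ that
\begin{equation}\label{eq:discstab}
\ip{P(w^k),\varphi}+\frac12[\varphi]^2+\int_{\{\varphi>0\}\setminus\Gamma^k}G\dd x\ge0\qquad\text{for all }\varphi\in X_+.
\end{equation}
In the energy estimate it will be important to keep the remainder
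\[
\rho^k:=\ip{P(\wh w^k)-p^k,w^{k-1}-\wh w^k},
\]
which is nonnegative by \eqref{eq:flowc}.

\begin{Lemma}[Energy-dissipation inequality]\label{lem:edi}
For $k=1,\dots,N$ we have $\calE(w^k,\Gamma^k)\le\calE(\wh w^k,\Gamma^{k-1})$ and
\begin{multline}\label{eq:discedi}
\calE(\wh w^k,\Gamma^{k-1})+\tau\fa^k(p^k,p^k)+\rho^k+\frac12[\wh w^k-w^{k-1}]^2\\
\le\calE(w^{k-1},\Gamma^{k-1})+\tau\ip{P(\wh w^k),Q^k}.
\end{multline}
\end{Lemma}
\begin{proof}
The first claim holds because $\wh w^k$ is admissible in \eqref{eq:crack}. For the second, test \eqref{eq:flowa} with $p^k$ and use $p^kv^k=p^k\wh w^k$ and $p^kv^{k-1}\le p^kw^{k-1}$. This gives
\[
\int p^k(\wh w^k-w^{k-1})\dd x+\tau\fa^k(p^k,p^k)\le\tau\int p^kQ^k\dd x\le\tau\ip{P(\wh w^k),Q^k},
\]
where the last inequality is \eqref{eq:flowc} with $u=\wh w^k+Q^k$. Expanding $\calF$ around $\wh w^k$ shows that the first integral equals $\calF(\wh w^k)-\calF(w^{k-1})+\rho^k+\frac12[\wh w^k-w^{k-1}]^2$.
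\end{proof}

For $t\in(t_{k-1},t_k]$ we define the piecewise constant interpolants
\[
(w_\tau,\Gamma_\tau)(t):=(w^{k-1},\Gamma^{k-1}),\qquad (v_\tau,p_\tau,\wh w_\tau,a_\tau,Q_\tau)(t):=(v^k,p^k,\wh w^k,a^k,Q^k),
\]
as well as
\[
g_\tau:=\sqrt{a_\tau}\,\nabla p_\tau,\qquad R_\tau(t):=\fa^k(p^k,p^k)+\frac1\tau\big(\rho^k+[\wh w^k-w^{k-1}]^2\big).
\]
The piecewise affine interpolant of $v^0,\dots,v^N$ is denoted by $\wt v_\tau$.

\begin{Lemma}[A priori estimates]\label{lem:apriori}
There is a constant $C$, independent of $\tau$, such that
\begin{equation}\label{eq:apriori}
\sup_{t\in(0,T]}\big(\|w_\tau(t)\|_X+\|\wh w_\tau(t)\|_X+\|\wt v_\tau(t)\|_2\big)+\int_0^TR_\tau\dd t\le C.
\end{equation}
Moreover, if $w_\tau(t)\ge\delta>0$ a.e.\ in a ball $B$, then $a_\tau(t)\ge c(\delta)>0$ in $B$ and
\begin{equation}\label{eq:approx}
|\ip{P(\wh w_\tau(t))-p_\tau(t),\phi}|\le\delta^{-1}\|\phi\|_\infty\,\tau R_\tau(t)\qquad\text{for all }\phi\in C_c^\infty(B).
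\end{equation}
\end{Lemma}
\begin{proof}
Let $M:=\max_k\calE(\wh w^k,\Gamma^{k-1})$. Then $|\ip{P(\wh w^k),Q^k}|\le(\sqrt{2M}+\|\sigma\|_\infty)\|Q^k\|_X$, and summing the inequalities of Lemma~\ref{lem:edi} gives
\[
M\le\calE(w_0,\Gamma_0)+\big(\sqrt{2M}+\|\sigma\|_\infty\big)\|Q\|_{L^1(0,T;X)}.
\]
So $M$ is bounded. The same sum then bounds $\int_0^TR_\tau\dd t$, and Lemma~\ref{lem:coer} together with $0\le v^k\le w^k$ yields the rest of \eqref{eq:apriori}.

The lower bound for $a_\tau$ follows from \ref{A1}. For $\phi\ne0$ and $s=\delta/\|\phi\|_\infty$, the functions $u=w^{k-1}\pm s\phi$ belong to $\calK(\Gamma^{k-1})$. Inserting them into \eqref{eq:flowc} gives $\rho^k\pm s\ip{P(\wh w^k)-p^k,\phi}\ge0$, which proves \eqref{eq:approx}.
\end{proof}

\section{Lower bounds and regularity of stable openings}\label{sec:static}

In this section the time is fixed. Given a measurable function $\theta:\R^d\to[0,1]$, we call $w\in X_+$ \emph{$\theta$-stable} if
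\begin{equation}\label{eq:thetastab}
\ip{P(w),\varphi}+\frac12[\varphi]^2+\int_{\{\varphi>0\}}(1-\theta)G\dd x\ge0\qquad\text{for all }\varphi\in X_+.
\end{equation}
We call $w$ \emph{stable} if this holds for $\theta=0$. Every $\theta$-stable function is stable, and \eqref{eq:discstab} says that $w^k$ is $\one_{\Gamma^k}$-stable for $k\ge1$.

Let $K_z(x)=c_d\,z\,(z^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel, and write $W(x,z):=(K_z*w)(x)$ for $z>0$.

\begin{Lemma}[One-sided bound]\label{lem:onesided}
There is a constant $C_*=C_*(d)$ such that the following holds with
\[
\omega(z):=\|\sigma\|_\infty z+C_*\sqrt{\|G\|_\infty z}.
\]
\begin{enumerate}[label=(\roman*)]
\item If $w$ is stable, then $z\mapsto W(x,z)-\omega(z)$ is nonincreasing for every $x$. Hence
\begin{equation}\label{eq:lsc}
w(x):=\lim_{z\to0}W(x,z)=\sup_{z>0}\big(W(x,z)-\omega(z)\big)\in[0,\infty]
\end{equation}
defines a lower semicontinuous representative of $w$, and $U:=\{w>0\}$ is open.
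\item If $w_j$ and $w$ are stable and $w_j\wto w$ in $L^2$, then for every compact set $S\subset U$ there is $\delta>0$ such that $w_j\ge\delta$ on $S$ for all large $j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $\varphi\in C_c^\infty$ be nonnegative. Replacing $\varphi$ by $s\varphi$ in \eqref{eq:thetastab} and optimizing over $s>0$ gives
\begin{equation}\label{eq:tension}
\ip{P(w),\varphi}\ge-\sqrt{2\|G\|_\infty}\;[\varphi]\,|\supp\varphi|^{1/2}.
\end{equation}
With a smooth dyadic partition of unity, write $K_1=\sum_{i\ge0}\varphi_i$. Here $\varphi_i\ge0$ is supported in $B_{2^{i+1}}$ and satisfies $|\varphi_i|+2^i|\nabla\varphi_i|\le C2^{-i(d+1)}$. Therefore
\[
[\varphi_i]^2\,|B_{2^{i+1}}|\le\|\varphi_i\|_2\|\nabla\varphi_i\|_2\,|B_{2^{i+1}}|\le C2^{-3i},
\]
and the series converges in $X$. The rescaling $\varphi\mapsto z^{-d}\varphi((x-\cdot)/z)$ multiplies $[\varphi]\,|\supp\varphi|^{1/2}$ by $z^{-1/2}$. We apply \eqref{eq:tension} to the rescaled $\varphi_i$ and sum over $i$. Since $\int K_z\dd x=1$, we arrive at
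\[
\partial_zW(x,z)=-\ip{\Lambda w,K_z(x-\cdot)}\le\|\sigma\|_\infty+C\sqrt{\|G\|_\infty/z}.
\]
This is the asserted monotonicity with $C_*=2C$. The limit in \eqref{eq:lsc} equals $w$ a.e., and it is a supremum of continuous functions.

(ii) For each $x\in S$ there is $z>0$ with $W(x,z)>\omega(z)$. For this $z$, the functions $K_z*w_j$ converge pointwise to $W(\cdot,z)$ and are uniformly Lipschitz, so they converge locally uniformly. By \eqref{eq:lsc} for $w_j$, there is a positive lower bound for $w_j$ on a fixed neighborhood of $x$ for all large $j$. Finitely many of these neighborhoods cover $S$.
\end{proof}

From now on, stable functions are identified with the representative \eqref{eq:lsc}. The next lemma combines the lower bound with the dissipation.

\begin{Lemma}[H\"older continuity]\label{lem:holder}
Let $w$ be stable. Assume that $P(w)$ coincides in $U$ with a function $p\in H^1_\loc(U)$, and that
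\[
D(w):=\int_Um(w)|\nabla p|^2\dd x<\infty.
\]
Then $\|w\|_{C^{0,\beta}(\R^d)}\le C\big(1+\|w\|_1+D(w)^{1/2}\big)$ with $\beta$ from \eqref{eq:beta}.
\end{Lemma}
\begin{proof}
Set $M:=1+54\,\omega(1)+\|K_1\|_\infty\|w\|_1+D(w)^{1/2}$ and fix $x\in U$. We have $W(x,1)<M$, while $W(x,z)\to w(x)>0$ as $z\to0$. Hence there is $z\in(0,1)$ with
\[
h:=W(x,z)=Mz^\beta.
\]

\emph{Step 1: Lower bound at scale $z$.} If $|y-x|\le2z$, then $K_z(y-\cdot)\ge3^{-d-1}K_z(x-\cdot)$, and so $W(y,z)\ge h/27$. Since $\beta\le1/2$, we also have $\omega(z)\le\omega(1)z^\beta\le h/54$. Now \eqref{eq:lsc} gives $w\ge h/54\ge z^\beta/54$ on the closure of $B_{2z}(x)$. This closed ball therefore lies in $U$, and \ref{A1} implies
\[
\int_{B_{2z}(x)}|\nabla p|^2\dd y\le CM^2z^{-n\beta}.
\]

\emph{Step 2: Rescaling.} Let
\[
u(y):=h^{-1}w(x+zy),\qquad \wt p(y):=zh^{-1}p(x+zy),\qquad \wt\sigma(y):=zh^{-1}\sigma(x+zy).
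\]
Then $\int K_1u\dd y=1$, $|\wt\sigma|\le1$, and $\Lambda u=\wt p-\wt\sigma$ in $B_2$. By Step 1 and the choice of $\beta$,
\[
\int_{B_2}|\nabla\wt p|^2\dd y=z^{4-d}h^{-2}\int_{B_{2z}(x)}|\nabla p|^2\dd y\le Cz^{4-d-(n+2)\beta}\le C.
\]
Fix $\phi\in C_c^\infty(B_2)$ with $\int\phi\dd y=1$. Since $|\Lambda\phi|\le CK_1$ and $u\ge0$,
\[
\Big|\int\wt p\,\phi\dd y\Big|\le\Big|\int u\,\Lambda\phi\dd y\Big|+C\le C.
\]
The Poincar\'e and Sobolev inequalities now bound $\wt p$ in $L^{2d}(B_2)$, and Lemma~\ref{lem:interior} gives $\|u\|_{C^{0,1/2}(B_1)}\le C$. The representative \eqref{eq:lsc} agrees with the continuous one on this ball. Scaling back, we find
\begin{equation}\label{eq:local}
w(x)\le CMz^\beta,\qquad |w(y)-w(x)|\le CM|y-x|^\beta\quad\text{for }|y-x|<z.
\end{equation}

\emph{Step 3: Conclusion.} The first inequality in \eqref{eq:local} shows that $w\le CM$ everywhere. Let $x,y\in\R^d$ with $w(x)>w(y)$, so that $x\in U$, and let $z$ be the scale chosen for $x$. If $|y-x|<z$, we use the second inequality in \eqref{eq:local}. Otherwise, $w(x)-w(y)\le w(x)\le CM|y-x|^\beta$ by the first.
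\end{proof}

We say that $w\in X_+$ is an \emph{equilibrium for $(v,\theta)$} if
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $w$ is $\theta$-stable and $(1-\theta)w=0$ a.e.;
\item\label{E2} $P(w)$ coincides in $U$ with a function $p\in H^1_\loc(U)$, and $D(w)<\infty$;
\item\label{E3} $0\le v\le w$ a.e., and $p\ge0$ and $p(w-v)=0$ a.e.\ in $U$.
\end{enumerate}

\begin{Lemma}[Uniqueness and minimality of equilibria]\label{lem:unique}
For given $(v,\theta)$ there is at most one equilibrium $w$. If $\Gamma\subset\{\theta=1\}$ up to a null set, then
\[
\calE(w,\Gamma)\le\calE(\wt w,\wt\Gamma)\qquad\text{whenever }\wt\Gamma\supset\Gamma,\ \wt w\in\calK(\wt\Gamma),\ \wt w\ge v.
\]
\end{Lemma}
\begin{proof}
We first show that every equilibrium satisfies
\begin{equation}\label{eq:slack}
\ip{P(w),\psi}=0\qquad\text{for all }\psi\in X\text{ with }0\le\psi\le w-v.
\end{equation}
By Lemma~\ref{lem:holder}, $w$ is uniformly continuous. As it is integrable, $\{w\ge\eps\}$ is a compact subset of $U$ for every $\eps>0$. The function $\psi_\eps=(\psi-\eps)^+$ vanishes a.e.\ outside this set, so its mollifications lie in $C_c^\infty(U)$ for small radii. It follows that $\ip{P(w),\psi_\eps}=\int_Up\psi_\eps\dd x$, which is zero by \ref{E3}. Letting $\eps\to0$ and using Lemma~\ref{lem:X}(iii) proves \eqref{eq:slack}.

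Let $w$ and $w'$ be two equilibria, and set $\varphi:=(w'-w)^+$. By \ref{E1} for $w'$, we have $\theta=1$ a.e.\ on $\{\varphi>0\}$. Inserting $s\varphi$ into \eqref{eq:thetastab}, dividing by $s$, and letting $s\to0$ gives $\ip{P(w),\varphi}\ge0$. On the other hand, $0\le\varphi\le w'-v$, so that $\ip{P(w'),\varphi}=0$ by \eqref{eq:slack}. With Lemma~\ref{lem:X}(ii) we conclude
\[
[\varphi]^2\le\ip{\Lambda(w'-w),\varphi}\le0.
\]
Thus $w'\le w$, and $w'=w$ by symmetry.

For the minimality, write $\wt w-w=\varphi-\psi$ with $\varphi:=(\wt w-w)^+$ and $\psi:=(w-\wt w)^+\le w-v$. By \eqref{eq:slack}, Lemma~\ref{lem:X}(ii), and \eqref{eq:thetastab},
\[
\calF(\wt w)-\calF(w)=\ip{P(w),\varphi}+\frac12[\varphi-\psi]^2\ge\ip{P(w),\varphi}+\frac12[\varphi]^2\ge-\int_{\{\varphi>0\}}(1-\theta)G\dd x.
\]
The last integral is at most $\int_{\wt\Gamma\setminus\Gamma}G\dd x$, because $\{\varphi>0\}\subset\wt\Gamma$ and $\theta=1$ on $\Gamma$, both up to null sets.
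\end{proof}

\section{Limit passage $\tau\to0$}\label{sec:limit}

Theorem~\ref{th:main} is a consequence of the following proposition.

\begin{Prop}[Limit passage]\label{prop:limit}
There are a sequence $\tau\to0$ and a weak solution $(v,w,\Gamma)$ with the properties stated in Theorem~\ref{th:main} such that $\wt v_\tau(t)\wto v(t)$ in $L^2$ for every $t$, and $w_\tau(t)\wto w(t)$ in $H^{1/2}$ for a.e.\ $t$.
\end{Prop}

\begin{proof}
Subsequences are not relabeled.

\emph{Step 1: Fluid content and crack.} By \eqref{eq:flowa}, we have for all $\phi\in C_c^\infty$ and $t\in[0,T]$ that
\begin{equation}\label{eq:discmass}
\int(\wt v_\tau(t)-v_0)\phi\dd x=\int_0^t\!\!\int\big(-\sqrt{a_\tau}\,g_\tau\cdot\nabla\phi-\tau p_\tau\phi+Q_\tau\phi\big)\dd x\dd s.
\end{equation}
By \eqref{eq:apriori}, $g_\tau$ and $\sqrt\tau\,p_\tau$ are bounded in $L^2((0,T)\times\R^d)$. By \ref{A1}, $a_\tau$ is bounded in $L^\infty(0,T;L^1(B))$ for every ball $B$. Moreover, $Q_\tau\to Q$ in $L^1(0,T;X)$. Hence the functions $t\mapsto\int\wt v_\tau(t)\phi\dd x$ are equicontinuous. The Arzel\`a--Ascoli theorem gives a subsequence and a weakly continuous $v:[0,T]\to L^2$ such that $\wt v_\tau\to v$ uniformly in time with respect to the weak topology. In particular,
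\[
v_\tau(t)\wto v(t)\quad\text{in }L^2\qquad\text{for every }t\in(0,T].
\]
We may also assume that $g_\tau\wto g$ in $L^2((0,T)\times\R^d)$. Since $\Gamma_\tau(t)$ is nondecreasing in $t$, Lemma~\ref{lem:helly} allows us to assume further that
\[
\one_{\Gamma_\tau(t)}\overset{*}{\wto}\theta(t)\quad\text{in }L^\infty\qquad\text{for every }t\in(0,T].
\]
Here $\theta(t)$ is nondecreasing in $t$, and $\one_{\Gamma_0}\le\theta(t)\le1$.

\emph{Step 2: Limits at a fixed time.} Let $t\in(0,T]$. Consider a subsequence, which may depend on $t$, along which $\limsup R_\tau(t)\le M<\infty$ and $w_\tau(t)\wto w$ in $H^{1/2}$. We claim that $w$ is an equilibrium for $(v(t),\theta(t))$ with $D(w)\le M$. The argument $t$ is omitted in the rest of this step.

By Lemma~\ref{lem:X}(i), $w\in X_+$ and $w_\tau\to w$ in $L^3_\loc$. Since $[\wh w_\tau-w_\tau]^2\le\tau R_\tau$, inequality \eqref{eq:nash} shows that $\wh w_\tau-w_\tau\to0$ in $H^{1/2}$. The relations $(1-\one_{\Gamma_\tau})w_\tau=0$ and $0\le v_\tau\le\wh w_\tau$ therefore pass to the limit.

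For $\tau<t$, the function $w_\tau$ is $\one_{\Gamma_\tau}$-stable by \eqref{eq:discstab}. If $\varphi\in X_+$ and $\eps>0$, then $\varphi_\eps=(\varphi-\eps)^+$ is positive only on a set of finite measure. Hence \eqref{eq:thetastab} with the test function $\varphi_\eps$ passes to the limit $\tau\to0$. Letting $\eps\to0$ with the help of Lemma~\ref{lem:X}(iii), we see that $w$ is $\theta$-stable. This proves \ref{E1}.

Let $B$ be a ball whose closure lies in $U=\{w>0\}$. By Lemma~\ref{lem:onesided}(ii), there is $\delta>0$ with $w_\tau\ge\delta$ in $B$ for small $\tau$. Lemma~\ref{lem:apriori} then shows that $\nabla p_\tau$ is bounded in $L^2(B)$ and that $p_\tau\to P(w)$ in the sense of distributions in $B$. By Poincar\'e's inequality, $p_\tau$ is bounded in $H^1(B)$. So $P(w)$ is a function $p\ge0$ in $B$, and $p_\tau\to p$ weakly in $H^1(B)$ and strongly in $L^2(B)$. Consequently,
\[
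\int_Bp(w-v)\dd x=\lim_{\tau\to0}\int_Bp_\tau(\wh w_\tau-v_\tau)\dd x=0,
\]
which completes the proof of \ref{E3}.

Finally, \ref{A1} and the convergence in $L^3_\loc$ give $\sqrt{a_\tau}\to\sqrt{m(w)}$ in $L^2_\loc$. Hence $g_\tau\to\sqrt{m(w)}\nabla p$ in the sense of distributions in $U$. Since $\|g_\tau\|_2^2\le R_\tau$, we obtain $D(w)\le M$, and \ref{E2} holds.

\emph{Step 3: Convergence of the openings.} Fix a ball $B$ and $M>0$. For every $t\in(0,T]$ we have
\[
\one_{\{R_\tau(t)\le M\}}\one_{\{R_{\tau'}(t)\le M\}}\,\|w_\tau(t)-w_{\tau'}(t)\|_{L^3(B)}\to0\qquad\text{as }\tau,\tau'\to0.
\]
Indeed, otherwise Lemma~\ref{lem:X}(i) and Step 2 would produce two different equilibria for $(v(t),\theta(t))$, in contradiction to Lemma~\ref{lem:unique}. By \eqref{eq:apriori}, the norms $\|w_\tau(t)\|_3$ are uniformly bounded, and $|\{R_\tau>M\}|\le C/M$. Dominated convergence, followed by $M\to\infty$, shows that $(w_\tau)$ is a Cauchy sequence in $L^3((0,T)\times B)$. We denote its limit by $w$.

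We also have $\tau R_\tau\to0$ in $L^1(0,T)$. After passing to a further subsequence, and by Fatou's lemma, there is a set $\mathcal T\subset(0,T]$ of full measure such that for all $t\in\mathcal T$
\begin{equation}\label{eq:good}
w_\tau(t)\wto w(t)\ \text{ and }\ \wh w_\tau(t)\wto w(t)\ \text{ in }H^{1/2},\qquad\liminf_{\tau\to0}R_\tau(t)<\infty.
\end{equation}
In particular, $w\in L^\infty(0,T;X)$. By Step 2, $w(t)$ is an equilibrium for $(v(t),\theta(t))$ with $D(w(t))\le\liminf R_\tau(t)$ for all $t\in\mathcal T$. Lemma~\ref{lem:holder}, Fatou's lemma, and \eqref{eq:apriori} now give the continuity of $w(t)$ and the bound \eqref{eq:beta}.

\emph{Step 4: Identification of the flux.} By Step 3 and \ref{A1}, $\sqrt{a_\tau}\to\sqrt{m(w)}$ in $L^2((0,T)\times B)$ for every ball $B$. Thus \eqref{eq:discmass} converges to \eqref{eq:mass} with
\[
q=-\sqrt{m(w)}\,g\in L^2(0,T;L^1).
\]
This flux vanishes where $w=0$. It remains to show that
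\begin{equation}\label{eq:g}
g(t)=\sqrt{m(w(t))}\,\nabla p(t)\quad\text{a.e.\ in }U(t),\qquad\text{for a.e.\ }t.
\end{equation}

Let $B$ be a ball with rational center and radius, and let $\delta,\tau_0>0$ be rational. Denote by $I=I(B,\delta,\tau_0)$ the measurable set of all $t\in\mathcal T$ such that $w_\tau(t)\ge\delta$ a.e.\ in $B$ for every $\tau\le\tau_0$ in our sequence. On $I\times B$, the functions $a_\tau^{-1/2}$ are uniformly bounded and converge in measure to $m(w)^{-1/2}$. For a measurable set $I'\subset I$ and $\xi\in C_c^\infty(B;\R^d)$, estimates \eqref{eq:approx} and \eqref{eq:apriori} yield
\[
\int_{I'}\!\int a_\tau^{-1/2}g_\tau\cdot\xi\dd x\dd t=-\int_{I'}\!\int p_\tau\DIV\xi\dd x\dd t=-\int_{I'}\ip{P(\wh w_\tau),\DIV\xi}\dd t+O(\tau).
\]
We pass to the limit on both sides, using \eqref{eq:good} and dominated convergence on the right. Since $I'$ is arbitrary and countably many $\xi$ suffice, we obtain $m(w(t))^{-1/2}g(t)=\nabla p(t)$ in $B$ for a.e.\ $t\in I$. There are only countably many sets $I$. By Lemma~\ref{lem:onesided}(ii), for each $t\in\mathcal T$ the balls $B$ with $t\in I(B,\delta,\tau_0)$ for some $\delta$ and $\tau_0$ cover $U(t)$. This proves \eqref{eq:g}, and hence part (ii) of Definition~\ref{def:weak}.

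\emph{Step 5: Stability and energy.} Define
\[
\Gamma(t):=\Gamma_0\cup\bigcup_{s\in\mathcal T,\ s\le t}U(s).
\]
This family is nondecreasing, and $w(t)\in\calK(\Gamma(t))$ for $t\in\mathcal T$. Together with Step 3, this gives part (i) of Definition~\ref{def:weak}. The union of the open sets $U(s)$ is already the union of countably many of them. By \ref{E1} and the monotonicity of $\theta$, we therefore have $\Gamma(t)\subset\{\theta(t)=1\}$ up to a null set. Now Lemma~\ref{lem:unique} gives \eqref{eq:stab}.

Let $t\in\mathcal T$, and let $t_\tau:=t_{k-1}$ if $t\in(t_{k-1},t_k]$. Summing the inequalities of Lemma~\ref{lem:edi} gives
\[
\calE(w_\tau(t),\Gamma_\tau(t))+\int_0^{t_\tau}\|g_\tau\|_2^2\dd s\le\calE(w_0,\Gamma_0)+\int_0^{t_\tau}\ip{P(\wh w_\tau),Q}\dd s.
\]
The right side converges by \eqref{eq:good} and dominated convergence. On the left we use the weak lower semicontinuity of $\calF$ and of the $L^2$-norm, the identity \eqref{eq:g}, and
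\[
\int_{\Gamma(t)}G\dd x\le\int\theta(t)G\dd x\le\liminf_{\tau\to0}\int_{\Gamma_\tau(t)}G\dd x.
\]
This proves \eqref{eq:edi}.
\end{proof}

\section{Properties of weak solutions}\label{sec:prop}

\begin{proof}[Proof of Corollary~\ref{cor:prop}]
Fix a time $t$ at which the conditions of Definition~\ref{def:weak} hold, and omit it from the notation. The competitors $(w+\varphi,\Gamma\cup\{\varphi>0\})$ in \eqref{eq:stab} show that $w$ is $\one_\Gamma$-stable. By \eqref{eq:lsc},
\begin{equation}\label{eq:zero}
W(x',z)\le\omega(z)\qquad\text{for all }z>0\text{ and all }x'\text{ with }w(x')=0.
\end{equation}

(i) The formula for $V$ follows from \eqref{eq:mass} by letting $\phi$ tend to $1$, since $q$ is integrable. For $x\in U$ choose $r=r_x$ with $|U\cap B_r(x)|=\frac12|B_r|$. Then $r\le A^{1/d}$, and $B_r(x)$ contains a zero of $w$. By \eqref{eq:zero},
\[
\int_{B_{5r}(x)}w\dd y\le Cr^d\omega(r)\le C\,|U\cap B_r(x)|\,\omega(A^{1/d}).
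\]
Vitali's covering lemma provides disjoint balls $B_{r_x}(x)$ whose fivefold enlargements cover $U$. Summing over them gives $V\le\int w\dd y\le CA\,\omega(A^{1/d})$.

(ii) We may assume that $e$ is the first coordinate vector. Let $w_r(y):=r^{-1/2}w(x_0+ry)$. Since $w(x_0)=0$, estimate \eqref{eq:zero} with $z=rR$ gives
\[
\int_{|y|>R}w_r(y)\,|y|^{-d-1}\dd y\le C\big(r^{1/2}+R^{-1/2}\big).
\]
Hence, for $\varphi\in C_c^\infty$,
\[
\ip{\Lambda w_r,\varphi}\to\kappa\int(y_1)_+^{1/2}\Lambda\varphi\dd y=-\frac\kappa2\int_{\{y_1<0\}}|y_1|^{-1/2}\varphi\dd y,
\]
where we used that $\operatorname{Re}(y_1+\mathrm iz)^{1/2}$ is the harmonic extension of $(y_1)_+^{1/2}$. For $\varphi\ge0$, insert $r^{1/2}\varphi((\cdot-x_0)/r)$ into \eqref{eq:thetastab}, divide by $r^d$, and let $r\to0$. As $\Gamma$ contains $\{w>0\}$, we get
\begin{equation}\label{eq:blow}
\frac\kappa2\int_{\{y_1<0\}}|y_1|^{-1/2}\varphi\dd y\le\frac12[\varphi]^2+G(x_0)\,|\supp\varphi\cap\{y_1\le0\}|.
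\end{equation}
By mollification, this extends to continuous $\varphi\in X_+$ with compact support.

The function $\chi(s):=(s+1)_+^{1/2}-s_+^{1/2}$ on $\R$ satisfies
\[
\int_{-1}^0|s|^{-1/2}\chi\dd s=\frac\pi2,\qquad [\chi]^2=\frac18\int_\R\frac{|\mathrm e^{\mathrm i\xi}-1|^2}{\xi^2}\dd\xi=\frac\pi4.
\]
Its truncation $\chi_\eps:=(\chi-\eps)^+$ has compact support in $(-1,\infty)$, and $[\chi_\eps]\le[\chi]$. If $d=1$, we take $\varphi=\kappa\chi_\eps$ in \eqref{eq:blow} and let $\eps\to0$. This gives $\frac\pi4\kappa^2\le\frac\pi8\kappa^2+G(x_0)$, as claimed.

If $d=2$, we take $\varphi(y)=\kappa\chi_\eps(y_1)\psi(y_2/L)$ with $\psi\in C_c^\infty((0,1))$ and $0\le\psi\le1$. The inequality $|\xi|\le|\xi_1|+|\xi_2|$ for the Fourier symbol gives $[\varphi]^2\le\kappa^2\big(\frac\pi4L+\|\chi_\eps\|_2^2[\psi]^2\big)$. We divide \eqref{eq:blow} by $L$ and let first $L\to\infty$, then $\int\psi\to1$, and finally $\eps\to0$. The same inequality results.

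(iii) Subtracting $\sigma V(t)$ from both sides of \eqref{eq:edi} gives, for a.e.\ $t$,
\[
\frac12[w(t)]^2+\sigma\int(w(t)-v(t))\dd x\le\frac12[w_0]^2+YL,
\]
where $Y:=\operatorname{ess\,sup}_s[w(s)]$ and $L:=\int_0^T[Q]\dd s$. Hence $Y\le[w_0]+2L$, and the right side is at most $\frac12([w_0]+2L)^2$.
\end{proof}

\appendix
\section{Tools}

\begin{Lemma}[The space $X$]\label{lem:X}
Let $d\in\{1,2\}$ and $u\in X$.
\begin{enumerate}[label=(\roman*)]
\item The space $X$ embeds into $L^4$, and
\begin{equation}\label{eq:nash}
\|u\|_2\le C\|u\|_1^{1/(d+1)}[u]^{d/(d+1)}.
\end{equation}
Every bounded sequence in $X$ has a subsequence that converges to an element of $X$ weakly in $H^{1/2}$, strongly in $L^3_\loc$, and a.e.
\item We have $[u^+]^2\le\ip{\Lambda u,u^+}$ and $[u^+]\le[u]$.
\item If $u\ge0$ and $u_\eps:=(u-\eps)^+$, then $[u_\eps]\le[u]$. As $\eps\to0$, $u_\eps\to u$ strongly in $L^1$ and weakly in $H^{1/2}$.
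\end{enumerate}
\end{Lemma}
\begin{proof}
Splitting the Fourier integral at $|\xi|=R$ gives $\|u\|_2^2\le CR^d\|u\|_1^2+R^{-1}[u]^2$, and optimizing in $R$ gives \eqref{eq:nash}. The rest of (i) follows from the Sobolev and Rellich theorems, see \cite{DPV12}, and from Fatou's lemma. The inequalities in (ii) and (iii) hold pointwise for the integrands of the double integrals. The convergence in (iii) then follows by dominated convergence and weak compactness.
\end{proof}

The next estimate is standard. We include a proof, which uses a truncated fundamental solution in the spirit of \cite{Sil07}.

\begin{Lemma}[Interior estimate]\label{lem:interior}
Let $u\in X_+$ with $\int K_1u\dd x\le1$, and let $\Lambda u=f$ in $B_2$ with $f\in L^{2d}(B_2)$. Then $\|u\|_{C^{0,1/2}(B_1)}\le C(1+\|f\|_{L^{2d}(B_2)})$.
\end{Lemma}
\begin{proof}
The fundamental solution of $\Lambda$ is $\Phi(x)=-\frac1\pi\log|x|$ for $d=1$ and $\Phi(x)=\frac1{2\pi|x|}$ for $d=2$. Let $\Phi_0:=\eta\Phi$, where $\eta\in C_c^\infty(B_1)$ equals $1$ near the origin. Then $\Lambda\Phi_0=\delta_0-\gamma$ with the smooth function $\gamma:=\Lambda((1-\eta)\Phi)$. For $|x|\ge2$ we have $\gamma(x)=c_d\int\Phi_0(y)|x-y|^{-d-1}\dd y$, and therefore $|\gamma|+|\nabla\gamma|\le CK_1$ on $\R^d$. Since $\Phi_0$ is supported in $B_1$,
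\[
u=\gamma*u+\Phi_0*(f\one_{B_2})\qquad\text{in }B_1.
\]
The first term is bounded in $C^1(B_1)$, because $K_1(x-\cdot)\le CK_1$ for $|x|\le1$. For the second, let $r=2d/(2d-1)$ be the exponent conjugate to $2d$. Splitting the integral at $|x|=2|y|$ shows that $\|\Phi_0(\cdot+y)-\Phi_0\|_r\le C|y|^{1/2}$. As $\Phi_0\in L^r$, H\"older's inequality finishes the proof.
\end{proof}

\begin{Lemma}[Helly's selection principle]\label{lem:helly}
Let $\theta_j:(0,T]\to L^\infty$ be nondecreasing in time with $0\le\theta_j\le1$. Then a subsequence of $\theta_j(t)$ converges weakly$^*$ for every $t$, and the limit is nondecreasing in time.
\end{Lemma}
\begin{proof}
Apply the scalar Helly theorem to $t\mapsto\int\theta_j(t)\phi\dd x$ for all $\phi$ in a countable dense set of nonnegative functions in $L^1$, and take a diagonal subsequence.
\end{proof}

\end{document}
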